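\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}

\begin{document}

\title[Transformation operators via the Riemann function]{The transformation operator on almost periodic infinite-gap backgrounds via the Riemann function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Grunert's theorem on transformation operators for one-dimensional Schr\"odinger operators with a background of the Levitan class. One residue computation identifies a uniformly convergent series over the band edges as the Riemann function of the background. The rest of the argument is the same as for the zero background.
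\end{abstract}

\maketitle

\section{Introduction}

A transformation operator converts the solutions of one Schr\"odinger equation into those of another, by means of a kernel which does not depend on the spectral parameter. For Sturm--Liouville equations such operators go back to Povzner \cite{P}. The version normalized at infinity, on which inverse scattering theory rests, is due to Levin \cite{Le}; see the monographs \cite{L}, \cite{M}. Periodic backgrounds were treated by Firsova \cite{F1}, \cite{F2}, and finite-gap backgrounds by Boutet de Monvel, Egorova, and Teschl \cite{BET}. Grunert \cite{G} extended the construction to almost periodic infinite-gap backgrounds and applied it to scattering theory in \cite{G2}. The purpose of this note is to give a simpler proof of the main theorem of \cite{G}.

The backgrounds are described by the following data.

\begin{hypothesis}\label{hyp}
The numbers $0\le E_0<E_1<E_2<\cdots$ and the gap lengths $\gamma_j=E_{2j}-E_{2j-1}$ satisfy
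\begin{enumerate}[\rm(i)]
\item $\sum_{j\ge1}E_{2j-1}^{\,l}\gamma_j<\infty$ for some $l>1$,
\item $E_{2j+1}-E_{2j-1}>Cj^\alpha$ for some $C,\alpha>0$ and all $j\ge1$.
\end{enumerate}
\end{hypothesis}

For points $\mu_j(x)\in[E_{2j-1},E_{2j}]$ introduce the entire functions of $z$
\[
Y(z)=(E_0-z)\prod_{j=1}^\infty\frac{(E_{2j-1}-z)(E_{2j}-z)}{E_{2j-1}^2},\qquad
G(z,x)=\prod_{j=1}^\infty\frac{\mu_j(x)-z}{E_{2j-1}}.
\]
Let the $\mu_j(x)$, together with signs $\sigma_j(x)$, evolve according to the Dubrovin equations $\mu_j'=-2\sigma_jY^{1/2}(\mu_j)/G_z(\mu_j,x)$. The bounded continuous potentials
\[
p(x)=E_0+\sum_{j=1}^\infty\big(E_{2j-1}+E_{2j}-2\mu_j(x)\big)
\]
obtained in this way form the Levitan class \cite{L2}, \cite{L}. The operator $-d^2/dx^2+p$ has spectrum $\sigma=\bigcup_{j\ge0}[E_{2j},E_{2j+1}]$. We write $\psi_\pm(z,x)$ for the Weyl solutions of
\begin{equation}\label{bg}
-f''+pf=zf,
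\end{equation}
so that $\psi_\pm(z,\cdot)\in L^2(\R_\pm)$ and $\psi_\pm(z,0)=1$. They are defined for $z\in\C\setminus\sigma$ except at their poles and, as boundary values, at those points on the two sides of $\sigma$ where $G(z,0)\ne0$.

Let $q\in C(\R)$ be real valued, put $\tilde q=q-p$, and suppose that
\begin{equation}\label{moment}
\int_\R(1+|x|)\,|\tilde q(x)|\,dx<\infty .
\end{equation}
By a Jost solution we mean a solution $\phi_\pm(z,\cdot)$ of
\begin{equation}\label{pert}
-\phi''+q\phi=z\phi
\end{equation}
which is asymptotically close to $\psi_\pm(z,\cdot)$, in the sense that
\[
\phi_\pm(z,x)-\psi_\pm(z,x)=o\Big(\sup_{\pm y\ge\pm x}|\psi_\pm(z,y)|\Big),\qquad x\to\pm\infty .
\]

\begin{theorem}\label{main}
Let $p$ be a potential of the Levitan class, with band edges as in Hypothesis~\ref{hyp}, and let \eqref{moment} hold. Whenever $\psi_\pm(z,\cdot)$ is defined, there is exactly one Jost solution, namely
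\[
\phi_\pm(z,x)=\psi_\pm(z,x)\pm\int_x^{\pm\infty}K_\pm(x,y)\psi_\pm(z,y)\,dy .
\]
The kernels $K_\pm$ solve the integral equations \eqref{inteq}. On $\pm y\ge\pm x$ they are real valued and continuously differentiable, and
\[
|K_\pm(x,y)|\le\pm C_\pm(x)\int_{\frac{x+y}2}^{\pm\infty}|\tilde q(t)|\,dt,\qquad
C_\pm(x)=\frac M2\exp\Big(M\int_x^{\pm\infty}(t-x)|\tilde q(t)|\,dt\Big),
\]
where $M>0$ depends only on the band edges. In particular, $C_\pm$ is continuous and positive, and decreases monotonically as $x\to\pm\infty$.
\end{theorem}

This is \cite[Theorem 1.2]{G}, with the second moment assumed there replaced by the first. That a first moment should suffice was noted for finite-gap backgrounds in \cite{BET}.

The proof in \cite{G} follows the scheme of \cite[Appendix A]{BET}. The integral equation for $K_\pm$ is derived from the eigenfunction expansion of the background. This leads to principal value integrals over the spectrum, and to a case by case study of $\psi_\pm$ and $\psi_\pm'$ at the band edges. The diagonal value of the kernel is found by finite-gap approximation, and \eqref{pert} is verified by differentiating $K_\pm$ twice.

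None of these steps is needed here. We replace the two-valued product $G(z,0)\psi_-(z,x)\psi_+(z,y)$ by its symmetric part, which is entire in $z$, so the band edges require no special treatment. The residue theorem on full circles then shows that the series over the band edges from \cite{BET}, \cite{G} equals $1$ on the characteristics of a wave equation. It is therefore the Riemann function of that equation. This gives a product formula for solutions of \eqref{bg}, and the representation of $\phi_\pm$ follows from Fubini's theorem.

The series and the integral equation are thus taken from \cite{BET} and \cite{G}. The choice of circles and the estimates of infinite products in Lemma~\ref{lem:est} are adapted from \cite{G}. Riemann's method is a classical tool for transformation operators (see \cite[Chap.~1]{L}, \cite[Chap.~1]{M}, and \cite{MK} for another background), and Lemma~\ref{lem:prod} is an instance of Riemann's formula. The iteration in Lemma~\ref{lem:K} is that of \cite[Sect.~3.1]{M}. All of these are proved below in the form in which we use them.

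\section{The background Schr\"odinger operator}

Beyond the description of the class given above, we use one result of Levitan \cite{L}, which is also the starting point of \cite[Sect.~2]{G}. The derivative $H(z,x)=\frac12G_x(z,x)$ exists, is entire in $z$ and continuous in $x$, and the Weyl functions are
\begin{equation}\label{weyl}
m_\pm(z,x):=\frac{\psi_\pm'(z,x)}{\psi_\pm(z,x)}=\frac{H(z,x)\pm Y^{1/2}(z)}{G(z,x)},\qquad z\in\C\setminus\R .
\end{equation}
Here $Y^{1/2}$ is holomorphic on $\C\setminus\sigma$ and negative on $(-\infty,E_0)$.

Hypothesis~\ref{hyp} implies $\sum_j1/E_{2j-1}<\infty$ and $\sum_j(1+E_{2j})\gamma_j<\infty$. In particular, $G(z,\cdot)$ is bounded for each $z$. The band lengths $E_{2j+1}-E_{2j}>Cj^\alpha-\gamma_j$ tend to infinity, so we can fix $\delta>0$ such that every band has length at least $2\delta$. We also note that, by Taylor's formula, every solution of an equation $h''=Vh$ satisfies
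\begin{equation}\label{taylor}
|h'(x)|\le\Big(2+\int_x^{x+1}|V(t)|\,dt\Big)\max_{[x,x+1]}|h| .
\end{equation}

Let $A(z,x,\cdot)$ and $S(z,x,\cdot)$ be the solutions of \eqref{bg} with the following data at $y=x$:
\[
A=G(z,x),\quad A_y=H(z,x),\qquad S=0,\quad S_y=1 .
\]
Both are entire in $z$ and real for real $z$. They and their first two $y$-derivatives are continuous in $(x,y)$.

\begin{lemma}\label{lem:A}
For nonreal $z$ we have
\begin{equation}\label{split}
A(z,x,y)\pm Y^{1/2}(z)S(z,x,y)=G(z,x)\frac{\psi_\pm(z,y)}{\psi_\pm(z,x)}=G(z,0)\psi_\mp(z,x)\psi_\pm(z,y),
\end{equation}
and for all $z$
\begin{equation}\label{pell}
A(z,x,y)=A(z,y,x),\qquad A(z,x,y)^2-Y(z)S(z,x,y)^2=G(z,x)G(z,y).
\end{equation}
Moreover, $\psi_\pm(z,\cdot)$ is bounded on $\R_\pm$ whenever it is defined.
\end{lemma}

\begin{proof}
By \eqref{weyl}, the first two expressions in \eqref{split} have the same Cauchy data at $y=x$. Also $m_++m_-=G_x/G$, whence $G(z,x)=G(z,0)\psi_+(z,x)\psi_-(z,x)$. This proves \eqref{split}. Adding and multiplying its two cases gives \eqref{pell} for nonreal $z$, and hence for all $z$.

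If $z\notin\sigma$, then $\psi_\pm$ and $\psi_\pm''$ belong to $L^2(\R_\pm)$, so $\psi_\pm$ is bounded there. If $z\in\sigma$, then $Y(z)\le0$. Taking boundary values in \eqref{split} with $x=0$ and using \eqref{pell}, we get $|\psi_\pm(z,y)|^2=G(z,y)/G(z,0)$, which is bounded.
\end{proof}

Denote by $\Gamma_n$ the circle $|z|=\frac12(E_{2n}+E_{2n+1})$.

\begin{lemma}\label{lem:est}
\begin{enumerate}[\rm(i)]
\item There are numbers $a_k$, depending only on the band edges, such that $\sum_k(1+E_k)a_k<\infty$ and $A(E_k,x,y)^2\le a_k|Y'(E_k)|$ for all $x,y$.
\item Fix $x,y$. Uniformly for nonreal $z\in\Gamma_n$, as $n\to\infty$,
\[
A(z,x,y)\pm Y^{1/2}(z)S(z,x,y)=\frac{Y^{1/2}(z)}{\kappa}\,\E^{\pm\kappa(y-x)}\big(1+O(|z|^{-1/2})\big),
\]
where $\kappa$ is a square root of $E_0-z$ which does not depend on $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider
\[
\Pi(z,x):=\frac{(E_0-z)G(z,x)^2}{Y(z)}=\prod_{j=1}^\infty\frac{z-\mu_j(x)}{z-E_{2j-1}}\cdot\frac{z-\mu_j(x)}{z-E_{2j}} .
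\]
If $d_j$ is the distance from $z$ to $[E_{2j-1},E_{2j}]$, then each of the two fractions differs from $1$ by at most $\gamma_j/d_j$. We use the inequality $|\prod(1+c_i)-1|\le\exp(\sum|c_i|)-1$.

(i) At $z=E_k$ we have $d_j\ge2\delta$ for every gap of which $E_k$ is not an endpoint. The product over these gaps is therefore at most $B=\exp(\sum_j\gamma_j/\delta)$ in modulus. Hence
\[
\frac{G(E_k,x)^2}{|Y'(E_k)|}=\lim_{z\to E_k}\Big|\frac{z-E_k}{E_0-z}\,\Pi(z,x)\Big|\le a_k:=
\begin{cases}B,&k=0,\\[2pt] \dfrac{B\gamma_j}{E_k-E_0},&k\in\{2j-1,2j\}.\end{cases}
\]
The claim follows, since $A(E_k,x,y)^2=G(E_k,x)G(E_k,y)$ by \eqref{pell}.

(ii) On $\Gamma_n$ we have $d_j\ge\delta$ and $|z|\le d_j+E_{2j}$ for all $j$. Thus
\[
\sum_j\frac{\gamma_j}{d_j}\le\frac1{|z|}\sum_j\gamma_j\Big(1+\frac{E_{2j}}\delta\Big),
\]
and $\Pi=1+O(1/z)$ uniformly in $x$. For large $n$ we may take principal powers of $\Pi$. The function $\kappa=Y^{1/2}\Pi^{1/2}/G$ is continuous in $x$ and has square $E_0-z$, so it is independent of $x$. Now $G=\kappa^{-1}Y^{1/2}\Pi^{1/2}$, and \eqref{weyl} reads $m_\pm=\Pi_x/(4\Pi)\pm\kappa\Pi^{-1/2}$. Integrating from $x$ to $y$, we see that the middle expression in \eqref{split} equals
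\[
\frac{Y^{1/2}(z)}\kappa\,\Pi(z,x)^{1/4}\,\Pi(z,y)^{1/4}\exp\Big(\pm\kappa\int_x^y\Pi(z,t)^{-1/2}dt\Big).
\]
It remains to insert $\Pi=1+O(1/z)$.
\end{proof}

\section{Construction of the transformation operators and estimates}

Set $M=\sum_ka_k$ and
\begin{equation}\label{defR}
R(x,y,r,s)=-\sum_{k=0}^\infty\frac{A(E_k,x,y)A(E_k,r,s)}{Y'(E_k)} .
\end{equation}
The next lemma says that $R$ is a bounded Riemann function.

\begin{lemma}\label{lem:R}
The function $R$ is real valued and $|R|\le M$. Its first partial derivatives, as well as $R_{yy}$ and $R_{ss}$, are continuous and bounded on $\R^4$. Moreover,
\begin{gather}
R_{yy}-R_{ss}=\big(p(y)-p(s)\big)R,\label{wave}\\
R(x,y,r,s)=1\quad\text{if }|s-r|=|y-x|.\label{char}
\end{gather}
\end{lemma}

\begin{proof}
The $k$th term of \eqref{defR} is real and bounded by $a_k$. Since $A$ is symmetric, this term solves \eqref{bg} with $z=E_k$ in each of its four variables. By \eqref{bg} and \eqref{taylor}, its first derivatives and its pure second derivatives are bounded by $(2+\|p\|_\infty+E_k)a_k$, which is summable. We may therefore differentiate term by term, and each term satisfies \eqref{wave}.

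By the symmetry of $A$, it suffices to prove \eqref{char} for $s-r=y-x$. Multiply the formula of Lemma~\ref{lem:est}\,(ii) for $(x,y)$ by the formula with the opposite sign for $(r,s)$. The exponentials cancel. Averaging over the two choices of sign and dividing by $Y$, we obtain
\[
\frac{A(z,x,y)A(z,r,s)}{Y(z)}-S(z,x,y)S(z,r,s)=\frac{1+O(|z|^{-1/2})}{E_0-z},
\]
which holds on all of $\Gamma_n$ by continuity. The functions $A$ and $S$ are entire, and the zeros of $Y$ inside $\Gamma_n$ are the simple zeros $E_0,\dots,E_{2n}$. Integrating over $\Gamma_n$ and dividing by $2\pi\I$ gives
\[
\sum_{k=0}^{2n}\frac{A(E_k,x,y)A(E_k,r,s)}{Y'(E_k)}=-1+o(1),\qquad n\to\infty .\qedhere
\]
\end{proof}

From now on we need only the properties of $R$ listed in Lemma~\ref{lem:R}.

\begin{lemma}\label{lem:prod}
For every $z\in\C$ and every solution $f$ of \eqref{bg},
\begin{equation}\label{prod}
S(z,x,y)f(r)=\frac12\int_{r-(y-x)}^{r+(y-x)}R(x,y,r,s)f(s)\,ds .
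\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and $r$. Call the right-hand side $h(y)$, and its limits of integration $a$ and $b$. By \eqref{char}, $R=1$ at $s=a$ and at $s=b$. Differentiating these identities in $y$ gives $R_y=R_s$ at $s=a$ and $R_y=-R_s$ at $s=b$. Hence $2h'=f(a)+f(b)+\int_a^bR_yf\,ds$, and by \eqref{wave}
\[
2h''=\big[Rf'-R_sf\big]_a^b+\int_a^bR_{yy}f\,ds=\int_a^b\big(Rf''+(R_{yy}-R_{ss})f\big)ds=2\big(p(y)-z\big)h .
\]
Thus $h$ solves \eqref{bg} with $h(x)=0$ and $h'(x)=f(r)$.
\end{proof}

With the convention that $K_\pm(y,r)=0$ for $\pm r<\pm y$, the integral equations for the kernels are
\begin{align}\label{inteq}
K_\pm(x,s)={}&\pm\frac12\int_{\frac{x+s}2}^{\pm\infty}R(x,y,y,s)\tilde q(y)\,dy\\
&+\frac12\int_x^{\pm\infty}dy\,\tilde q(y)\int_{s+x-y}^{s+y-x}R(x,y,r,s)K_\pm(y,r)\,dr,\qquad\pm s\ge\pm x .\notag
\end{align}
These are the equations of \cite[Lemma 3.3]{G}, where $D_\pm=\mp R/4$. Indeed, by \eqref{split}, the $k$th fraction in \eqref{defR} is the limit denoted there by $f_+(E_k,x,y,r,s)$.\footnote{The overall sign is fixed by the identity $D_+(x,y,y,x)=-1/4$, which is used in \cite{G}. The displayed definition of $D_+$ in that paper carries the opposite sign, as one sees already for $p=0$.}

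We treat the $+$ case first and drop the subscript. Put
\[
Q(x)=\int_x^\infty|\tilde q(y)|\,dy,\qquad P(x)=M\int_x^\infty Q(t)\,dt=M\int_x^\infty(y-x)|\tilde q(y)|\,dy .
\]
Let $\mathcal B$ be the space of continuous functions on $\{s\ge x\}$ which are bounded on each set $\{s\ge x\ge x_0\}$.

\begin{lemma}\label{lem:K}
Equation \eqref{inteq} has a unique solution $K\in\mathcal B$. It is real valued and continuously differentiable, and
\begin{equation}\label{estK}
|K(x,s)|\le\frac M2\,\E^{P(x)}\,Q\Big(\frac{x+s}2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write \eqref{inteq} as $K=K_0+TK$. The substitution $r=y+2\beta$ gives
\[
TF(x,s)=\int_0^{\frac{s-x}2}d\beta\int_{\frac{x+s}2-\beta}^\infty R(x,y,y+2\beta,s)\,\tilde q(y)\,F(y,y+2\beta)\,dy .
\]
Here $x$ and $s$ enter only through $R$ and the limits of integration. Since $\tilde q$ is continuous and integrable, and $R$, $R_x$, $R_s$ are continuous and bounded, $TF$ is continuously differentiable for every $F\in\mathcal B$. For the same reason $K_0$ is continuously differentiable.

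Let $F\in\mathcal B$ satisfy $|F(y,r)|\le W(\frac{y+r}2)$ for $r\ge y\ge x_0$, where $W$ is nonincreasing. We claim that
\begin{equation}\label{iter}
|T^nF(x,s)|\le\frac{P(x)^n}{n!}\,W\Big(\frac{x+s}2\Big),\qquad s\ge x\ge x_0 .
\end{equation}
In \eqref{inteq} the variable $r$ runs over an interval of length $2(y-x)$, on which $y+r\ge x+s$. So the step from $n$ to $n+1$ follows from
\[
M\int_x^\infty(y-x)|\tilde q(y)|P(y)^ndy=M\int_x^\infty\!dt\int_t^\infty|\tilde q|P^n\,dy\le\int_x^\infty MQP^n\,dt=\frac{P(x)^{n+1}}{n+1}.
\]
Taking $F=K_0$ and $W=\frac M2Q$, we find that $K=\sum_{n\ge0}T^nK_0$ converges uniformly on each set $\{s\ge x\ge x_0\}$ to a real solution which satisfies \eqref{estK}. It is continuously differentiable because $K=K_0+TK$. Uniqueness follows from \eqref{iter} with constant $W$.
\end{proof}

\begin{lemma}\label{lem:jost}
Let $f\not\equiv0$ be a solution of \eqref{bg} for which $\omega(x)=\sup_{y\ge x}|f(y)|$ is finite. Then
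\[
\phi(x)=f(x)+\int_x^\infty K(x,s)f(s)\,ds
\]
satisfies the Volterra equation
\begin{equation}\label{volt}
\phi(x)=f(x)+\int_x^\infty S(z,x,y)\tilde q(y)\phi(y)\,dy,
\end{equation}
and it is the only solution of \eqref{pert} with $\phi-f=o(\omega)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{estK}, $\phi$ is continuous and $\int_x^\infty|K(x,s)|\,ds\le P(x)\E^{P(x)}\to0$ as $x\to\infty$. Hence $\phi-f=o(\omega)$. For $y\ge x$, formula \eqref{prod} gives
\begin{align*}
S(z,x,y)\phi(y)={}&\frac12\int_x^{2y-x}R(x,y,y,s)f(s)\,ds\\
&+\frac12\int_y^\infty dr\,K(y,r)\int_{r-(y-x)}^{r+(y-x)}R(x,y,r,s)f(s)\,ds .
\end{align*}
Only values $s\ge x$ occur here. With the integrands replaced by their absolute values, the right-hand side is at most $M(y-x)\,\omega(x)\big(1+P(x)\E^{P(x)}\big)$. By \eqref{moment} we may therefore multiply by $\tilde q(y)$, integrate over $y\ge x$, and change the order of integration. The coefficient of $f(s)$ is then the right-hand side of \eqref{inteq}, that is, $K(x,s)$. This proves \eqref{volt}, with an absolutely convergent integral.

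Write $S(z,x,y)=f_1(x)f_2(y)-f_2(x)f_1(y)$, where $f_1,f_2$ are solutions of \eqref{bg} with Wronskian $1$. Each $f_i$ is a linear combination of two of the functions $S(z,x,\cdot)$, so $f_i\tilde q\phi$ is integrable near $\infty$. We can thus differentiate \eqref{volt} twice, and obtain $\phi''=(p-z)\phi+\tilde q\phi$. This is \eqref{pert}.

For uniqueness, let $d=o(\omega)$ solve \eqref{pert}. By \eqref{taylor}, $d$ and $d'$ tend to zero at $\infty$, while $\phi$ and $\phi'$ remain bounded. So the Wronskian of $d$ and $\phi$ vanishes. Now $f$ is not $o(\omega)$, since $|f|\le\omega/2$ on $[x,\infty)$ would imply $\omega(x)\le\omega(x)/2$. Hence $\phi$ is not $o(\omega)$ either. It follows that $d$ is a multiple of $\phi$, and that this multiple is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{lem:A} we may take $f=\psi_+(z,\cdot)$ in Lemma~\ref{lem:jost}. Together with Lemma~\ref{lem:K} this proves the $+$ case. The function $R(-x,-y,-r,-s)$ has the properties of Lemma~\ref{lem:R} for the potential $p(-x)$. So Lemmas~\ref{lem:prod}--\ref{lem:jost} also apply to $p(-x)$, $q(-x)$, and $f(x)=\psi_-(z,-x)$. If $\check K$ is the resulting kernel, then $K_-(x,s)=\check K(-x,-s)$ solves \eqref{inteq} with the lower signs and has all the stated properties.
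\end{proof}

Finally, setting $s=x$ in \eqref{inteq} and using \eqref{char} gives the formula needed in the inverse problem,
\[
K_\pm(x,x)=\pm\frac12\int_x^{\pm\infty}\big(q(y)-p(y)\big)\,dy .
\]

\end{document}
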